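# A short proof of the Gang–Grech adiabatic theorem for the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang and Grech proved that a small ground state of the Gross–Pitaevskii equation on $\mathbb R^3$ follows a slowly varying potential with error $O(\varepsilon)$ in $H^2$. Their proof uses modulation theory and dispersive estimates. We deduce the theorem from a contraction argument and one Gronwall estimate. In a suitable gauge, the time derivative of the solution satisfies an energy identity in which $\varepsilon$ does not appear, and this identity bounds the derivative uniformly. The equation itself then says that the solution is stationary up to $O(\varepsilon)$. No weighted decay or non-resonance hypothesis is needed.

## 1. Introduction

Consider, on $\mathbb R^3$ and for $s\in[0,1]$,
$$
i\varepsilon\,\partial_s\Psi_s=H_s\Psi_s+b|\Psi_s|^2\Psi_s,\qquad H_s=-\Delta+V_s,\qquad b=\pm1. \tag{1}
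$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, antilinear in the first slot. We set $\|f\|_{H^k}=\|(1-\Delta)^{k/2}f\|$, and a dot denotes $\partial_s$. Our assumptions are:

* **(A1)** $V$ is real and $V\in C([0,1];H^2)\cap C^2([0,1];L^\infty)$. Let $M$ bound $V,\dot V,\ddot V$ in $L^\infty$.
* **(A2)** The number $e_s=\min\sigma(H_s)$ is a simple eigenvalue, and the rest of $\sigma(H_s)$ lies in $[e_s+\gamma,\infty)$, with $\gamma>0$ independent of $s$.

Let $v_s>0$ be the normalized eigenfunction for $e_s$, and put $Q_s=1-|v_s\rangle\langle v_s|$.

**Theorem 1.** *Assume (A1) and (A2). There are $\delta_0,C>0$, depending only on $M$ and $\gamma$, such that the following holds for all $\eta,\varepsilon>0$ with $\eta+\varepsilon\le\delta_0$.*

*(a) For each $s$ there is exactly one pair $(\psi_s,E_s)\in H^2\times\mathbb R$ with*
$$
(H_s+E_s)\psi_s+b\psi_s^3=0,\qquad \psi_s>0,\qquad \|\psi_s\|^2=\eta,\qquad \|Q_s\psi_s\|_{H^2}\le\tfrac12\sqrt\eta .
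$$
*It is Lipschitz in $s$, and $\|\psi_s-\sqrt\eta\,v_s\|_{H^2}\le C\eta^{3/2}$.*

*(b) Equation (1) with $\Psi_0=\psi_0$ has a unique solution $\Psi\in C^1([0,1];H^2)$, and*
$$
\sup_{0\le s\le1}\Big\|\Psi_s-e^{-i\xi_s}\,e^{\frac i\varepsilon\int_0^sE_t\,dt}\,\psi_s\Big\|_{H^2}\le C\sqrt\eta\;\varepsilon \tag{2}
$$
*for a real function $\xi=\xi^\varepsilon$ with $\xi_0=0$ and $|\xi_s-\xi_t|\le C|s-t|$.*

### Previous results

Gang and Grech [GG, Theorem 3.1] proved (b), with $\xi$ uniformly bounded, under three hypotheses:

* (A1) holds, and $\langle x\rangle^\sigma V\in C([0,1];H^2)$ for some $\sigma>2$;
* $H_s$ has exactly one bound state, with energy at most $-G_0<0$;
* $H_s$ has no zero-energy resonance.

These imply (A1) and (A2) with $\gamma=G_0$. Their ground states are the positive solutions of mass $\eta$ that bifurcate from zero along $v_s$, which are those in (a). So Theorem 1 contains their theorem.

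In the statement in [GG], the dynamical phase is printed with the opposite sign; ours agrees with their ansatz (4.1). The printed statement asks only that $\xi$ be bounded, so it also follows from (2), by reducing $\xi_s-\frac2\varepsilon\int_0^sE_t\,dt$ modulo $2\pi$.

The proof in [GG] uses the Riesz projections of the non-self-adjoint linearization, modulation equations and a first-order corrector. It then needs Goldberg's dispersive estimate uniformly in $s$, a bootstrap in weighted and unweighted norms, and an iteration over short time intervals. I know of no other proof of this theorem.

Sparber [S] treats nonlinearities that vanish with $\varepsilon$. Fermanian Kammerer and Joye [FJ] treat nonlinearities that depend on finitely many coordinates of the state.

Recently Bachmann and Schraven [BS] proved an $O(\varepsilon)$ theorem without dispersion, by estimating the relative energy in Kato's moving frame. They allow confining traps and large mass, which we do not, and they obtain the exact dynamical phase. Their result is for the repulsive sign and in the energy norm, which here is $H^1$. It therefore gives neither the $H^2$ bound nor the focusing case. Their abstract theorem also takes as inputs a global solution and a $C^2$ curve of ground states.

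### What is new

The main contribution is the proof. We estimate the velocity of the solution rather than its distance from the ground state, using the exact identity (11) below. This single estimate gives global existence, the $H^2$ bound and the bound on $\xi$, for both signs of $b$.

There is no dispersive estimate, modulation equation, corrector or moving frame, and the nonlinear ground state is never differentiated in the proof of Theorem 1. The weight, the non-resonance condition and the exclusion of excited states all drop out of the hypotheses. We do not recover the local decay bounds that [GG] use as intermediate steps.

Bounding time derivatives uniformly is a classical idea for singular limits [K, KM]. Demoulini and Stuart [DS] used an energy estimate for the time derivative in an adiabatic limit for vortices. The gauge we use is that of Aharonov and Anandan [AA].

Sections 2–4 prove Theorem 1, including the construction of the ground states and the regularity of the solution, whose proofs [GG] omit. Section 5 is not needed for Theorem 1. It shows that (2) also holds with $\xi=0$ and in $H^3$.

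### Tools and normalization

Besides the spectral theorem, Picard iteration and Gronwall's inequality, we use two textbook facts.

* **Sobolev.** On $\mathbb R^3$, the space $H^2$ is an algebra embedded in $L^\infty$, and $H^1\subset L^p$ for $2\le p\le6$.
* **Perron–Frobenius** [RS, §XIII.12]. If $W$ is real and bounded and $\min\sigma(-\Delta+W)$ is an eigenvalue, then it is simple and has a strictly positive eigenfunction.

Constants $C$ depend only on $M$ and $\gamma$. Put $A_s=H_s-e_s$. The variational principle gives $|e_s|\le M$ and $|e_s-e_t|\le M|s-t|$. Thus $A_s$ differs from $-\Delta$ by an operator of norm at most $2M$, and $A_s\ge\gamma Q_s$. It follows that $\|v_s\|_{H^2}\le C$ and that, for $f\in H^2$,
$$
\|Q_sf\|_{H^2}\le C\|A_sf\|,\qquad \|f\|_{H^1}^2\le C\big(\langle f,A_sf\rangle+|\langle v_s,f\rangle|^2\big). \tag{3}
$$
With $\Psi=\sqrt\eta\,u$ and $g=b\eta$, equation (1) becomes
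$$
i\varepsilon\dot u=(H_s+g|u|^2)u,\qquad\|u(0)\|=1. \tag{4}
$$

## 2. Almost stationary states are close to the ground state

**Lemma 2.** *Let $g$ be real, with $|g|$ small in terms of $M$ and $\gamma$. For each $s$ there are $\mu_s\in\mathbb R$ and a positive $\omega_s\in H^2$ with $\|\omega_s\|=1$ such that*
$$
(H_s+g\omega_s^2)\omega_s=\mu_s\omega_s,\qquad\|\omega_s-v_s\|_{H^2}+|\mu_s-e_s|\le C|g|. \tag{5}
$$
*Suppose $\phi\in H^2$, $\|\phi\|=1$ and $\|Q_s\phi\|_{H^2}\le\frac12$. Let $\alpha=\arg\langle v_s,\phi\rangle$. Then for every $\lambda\in\mathbb R$,*
$$
\|\phi-e^{i\alpha}\omega_s\|_{H^2}+|\lambda-\mu_s|\le C\,\|(H_s+g|\phi|^2-\lambda)\phi\|. \tag{6}
$$
*The map $s\mapsto(\omega_s,\mu_s,v_s)\in H^2\times\mathbb R\times H^2$ is Lipschitz with constant $C$.*

*Proof.* Drop the index $s$. On the ball $\mathcal B=\{r\in H^2: r\perp v,\ \|r\|_{H^2}\le\frac12\}$ define
$$
\phi_r=\sqrt{1-\|r\|^2}\;v+r,\qquad \ell_rf=\frac{\langle v,f\rangle}{\langle v,\phi_r\rangle},\qquad S_rf=A^{-1}\big(f-(\ell_rf)\phi_r\big),
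$$
where $A^{-1}$ is the inverse of $A$ on $v^\perp$. We have $\langle v,\phi_r\rangle\ge\sqrt3/2$. So by (3), the operators $\ell_r:L^2\to\mathbb C$ and $S_r:L^2\to H^2$ are bounded and Lipschitz in $r$, with constant $C$. By Sobolev, the same holds for
$$
m(r)=\ell_r(|\phi_r|^2\phi_r)\in\mathbb C,\qquad G(r)=-S_r(|\phi_r|^2\phi_r)\in H^2\cap v^\perp .
$$
Consider the equation $(H+g|\phi_r|^2-\lambda)\phi_r=f$. Pairing it with $v$ and then inverting $A$ shows that it is equivalent to
$$
\lambda=e+g\,m(r)-\ell_rf,\qquad r=g\,G(r)+S_rf. \tag{7}
$$

For small $|g|$, the map $gG$ sends $\mathcal B$ into itself and has Lipschitz constant at most $\frac12$. Its fixed point $r_*$ satisfies $\|r_*\|_{H^2}\le C|g|$. It is real because $G$ preserves real functions. Then $\omega=\phi_{r_*}$ and $\mu=e+g\,m(r_*)$ satisfy (5).

To prove (6), write $e^{-i\alpha}\phi=\phi_r$ with $r\in\mathcal B$, and let $f=(H+g|\phi_r|^2-\lambda)\phi_r$. By (7),
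$$
\|r-r_*\|_{H^2}\le\tfrac12\|r-r_*\|_{H^2}+C\|f\|,\qquad|\lambda-\mu|\le C\|r-r_*\|_{H^2}+C\|f\|,
$$
and (6) follows.

On $v^\perp$, the quadratic form of $H+g\omega^2$ is at least $e+\gamma-C|g|>\mu$. Hence the spectral subspace of this operator for $(-\infty,\mu]$ is one-dimensional, and $\mu$ is the bottom of its spectrum. Since $\langle v,\omega\rangle>0$, Perron–Frobenius gives $\omega>0$.

Finally, (3) and (5) give $\|Q_s\omega_t\|_{H^2}\le C(|g|+|s-t|)\le\frac12$ when $|s-t|$ is small. Apply (6) with $\phi=\omega_t$, $\lambda=\mu_t$ and $\alpha=0$. Its right side is $C\|(V_s-V_t)\omega_t\|\le C|s-t|$, which proves the Lipschitz bound for $(\omega_s,\mu_s)$. The case $g=0$ gives the bound for $v_s$. ∎

Theorem 1(a) follows with $\psi_s=\sqrt\eta\,\omega_s$ and $E_s=-\mu_s$. Uniqueness is the case of (6) in which the right side vanishes.

## 3. An identity without $\varepsilon$

We first check that the equation may be differentiated in time. No uniformity in $\varepsilon$ is needed for this.

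**Lemma 3.** *Equation (4) with $u(0)=\omega_0$ has a unique maximal solution $u\in C(I;H^2)$, and $I=[0,1]$ if $\|u\|_{H^2}$ is bounded on $I$. Moreover $\|u\|\equiv1$ and $u\in C^1(I;H^2)\cap C^2(I;L^2)$.*

*Proof.* Let $U(s)=e^{is\Delta/\varepsilon}$. Since $H^2$ is an algebra, $u\mapsto V_su+g|u|^2u$ is Lipschitz on bounded subsets of $H^2$, uniformly in $s$. Picard iteration in Duhamel's formula gives the first assertion. The equation then gives $y:=\dot u\in C(I;L^2)$ and $\frac d{ds}\|u\|^2=0$.

Put $D_sy=(V_s+2g|u|^2)y+gu^2\bar y$ and $f=\dot Vu\in C^1(I;L^2)$. Differentiating (4) in $H^{-2}$ and applying Duhamel's formula gives
$$
y(s)=U(s)y(0)-\frac i\varepsilon k(s)-\frac i\varepsilon\int_0^sU(s-t)D_ty(t)\,dt,\qquad k(s)=\int_0^sU(t)f(s-t)\,dt .
$$
Here $y(0)=-i\mu_0\omega_0/\varepsilon\in H^2$. Also $k\in C^1(I;L^2)$ and $\frac i\varepsilon\Delta k=\dot k-f$, so $k\in C(I;H^2)$.

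The real-linear operators $D_t$ are bounded, and continuous in $t$, on both $L^2$ and $H^2$. On each $[0,T]\subset I$, this linear Volterra equation therefore has a unique continuous solution in each of the two spaces. The two solutions coincide, so $y\in C(I;H^2)$. Finally, $i\varepsilon\dot y=-\Delta y+D_sy+f\in C(I;L^2)$. ∎

Now remove the solution's own dynamical phase. Define
$$
\rho=|u|^2,\qquad\lambda(s)=\langle u,(H_s+g\rho)u\rangle,\qquad\Phi=e^{\frac i\varepsilon\int_0^s\lambda}\,u,\qquad w=\dot\Phi,\qquad h=H_s+g\rho-\lambda .
$$
By Lemma 3, $\lambda$ is $C^1$, $w\in C(I;H^2)\cap C^1(I;L^2)$ and $\rho\in C^2(I;L^1\cap L^2)$. Equation (4) becomes
$$
i\varepsilon w=h\Phi. \tag{8}
$$
By the choice of $\lambda$, we have $\langle\Phi,h\Phi\rangle=0$ for all $s$, and $h\Phi=0$ at $s=0$. Hence
$$
\langle\Phi,w\rangle=0,\qquad w(0)=0. \tag{9}
$$
The derivative of $h$ is multiplication by the real function $p=\dot V+g\dot\rho-\dot\lambda$. Differentiate $\langle\Phi,h\Phi\rangle=0$, and note that $\operatorname{Re}\langle w,h\Phi\rangle=0$ by (8). This gives $\int p\rho=0$, that is,
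$$
\dot\lambda=\int(\dot V+g\dot\rho)\rho. \tag{10}
$$

**Lemma 4.** *Let $J=\langle w,hw\rangle+\int\dot V\dot\rho+\frac g2\int\dot\rho^2$. Then $J(0)=0$ and*
$$
\dot J=3\int p\,|w|^2+\int\ddot V\dot\rho. \tag{11}
$$

*Proof.* Since $\dot\rho=2\operatorname{Re}(\bar\Phi w)$ and $w(0)=0$, we have $J(0)=0$. Differentiating (8) gives $i\varepsilon\dot w=hw+p\Phi$. Pair this with $\dot w$ and take twice the real part. The term containing $\varepsilon$ vanishes, leaving
$$
0=2\operatorname{Re}\langle\dot w,hw\rangle+\int p\cdot2\operatorname{Re}(\bar\Phi\dot w).
$$
The first term equals $\frac d{ds}\langle w,hw\rangle-\int p|w|^2$. The regularity of $w$ suffices for this, because
$$
\|\nabla w(t)\|^2-\|\nabla w(s)\|^2=\operatorname{Re}\big\langle w(t)-w(s),-\Delta(w(t)+w(s))\big\rangle .
$$
In the second term, $2\operatorname{Re}(\bar\Phi\dot w)=\ddot\rho-2|w|^2$. Therefore
$$
\frac d{ds}\langle w,hw\rangle+\int p\,\ddot\rho=3\int p|w|^2 .
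$$
Conservation of mass gives $\int\ddot\rho=0$, so
$$
\int p\,\ddot\rho=\int(\dot V+g\dot\rho)\ddot\rho=\frac d{ds}\int\Big(\dot V\dot\rho+\frac g2\dot\rho^2\Big)-\int\ddot V\dot\rho .
$$
Combining the last two displays gives (11). ∎

## 4. Proof of Theorem 1(b)

Put $\delta=|g|+\varepsilon$. We show that $\|w\|_{H^1}\le R$ on $I$ when $\delta$ is small, for a constant $R=R(M,\gamma)$ chosen below.

Suppose that $\|w\|_{H^1}\le R$ on some $[0,T]\subset I$. Since $w=\dot\Phi$, we also have $\|\Phi\|_{H^1}\le C+R$ there. Write $O_R(\delta)$ for any quantity bounded on $[0,T]$ by $\delta$ times a constant depending only on $M,\gamma,R$. Constants $C$ remain independent of $R$.

**Step 1: the gap controls $w$.** By (8) and $H^1\subset L^6$,
$$
\|(H_s-\lambda)\Phi\|=\|i\varepsilon w-g|\Phi|^2\Phi\|=O_R(\delta).
$$
Since $\|\Phi\|=1$, the number $\lambda(s)-e_s$ lies within $O_R(\delta)$ of $\sigma(A_s)\subset\{0\}\cup[\gamma,\infty)$. It is continuous in $s$, and $|\lambda(0)-e_0|\le C|g|$ by (5). If $\delta$ is small in terms of $M,\gamma,R$, it cannot cross the gap. Thus $\lambda-e_s=O_R(\delta)$, and so $\|A_s\Phi\|=O_R(\delta)$. By (3), for small $\delta$,
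$$
\|Q_s\Phi\|_{H^2}=O_R(\delta)\le\tfrac12. \tag{12}
$$
In particular $|\langle v_s,\Phi\rangle|\ge\frac12$. The orthogonality (9) reads $\langle\Phi,v_s\rangle\langle v_s,w\rangle=-\langle Q_s\Phi,w\rangle$, so $\langle v_s,w\rangle=O_R(\delta)$. By (3) again,
$$
\|w\|_{H^1}^2\le C\langle w,A_sw\rangle+O_R(\delta). \tag{13}
$$

**Step 2: Gronwall's inequality.** The terms containing $g$ in $J$, (10) and (11) are multiples of
$$
g\int\rho|w|^2,\qquad g\int\dot\rho^2,\qquad g\int\dot\rho\,\rho,\qquad g\int\dot\rho\,|w|^2 .
$$
Each is $O_R(\delta)$, because $|\dot\rho|\le2|\Phi||w|$ and $H^1\subset L^4$. In particular $|\dot\lambda|\le M+O_R(\delta)$. Using also $\|\dot\rho\|_{L^1}\le2\|w\|$ and $\lambda-e_s=O_R(\delta)$, we get
$$
J\ge\langle w,A_sw\rangle-2M\|w\|+O_R(\delta),\qquad\dot J\le6M\|w\|^2+2M\|w\|+O_R(\delta).
$$
Integrate the second inequality from $J(0)=0$, and combine it with the first and with (13). Young's inequality handles the terms linear in $\|w\|$, giving
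$$
\|w(s)\|_{H^1}^2\le K+K\int_0^s\|w(t)\|_{H^1}^2\,dt+O_R(\delta),\qquad0\le s\le T,
$$
where $K=K(M,\gamma)$ does not depend on $R$.

Now fix $R$ by $R^2=4(K+1)e^K$. Then choose $\delta_0$ so small that, for $\delta\le\delta_0$, Lemma 2 and Step 1 apply and the last error term is at most $1$. Gronwall's inequality gives $\|w\|_{H^1}\le R/2$ on $[0,T]$.

Since $w(0)=0$ and $w$ is continuous in $H^1$, the norm $\|w\|_{H^1}$ can never reach $R$. So $\|w\|_{H^1}\le R$ and (12) hold on all of $I$. By (12), $\|u\|_{H^2}\le C$. Lemma 3 now gives $I=[0,1]$, together with the stated regularity and uniqueness.

**Step 3: conclusion.** By (8), $\|(H_s+g|\Phi|^2-\lambda)\Phi\|\le R\varepsilon$. By (12), we may apply (6), which gives
$$
\|\Phi(s)-e^{i\alpha_s}\omega_s\|_{H^2}+|\lambda(s)-\mu_s|\le C\varepsilon. \tag{14}
$$
Here $\alpha_s$ is the continuous argument of $\langle v_s,\Phi(s)\rangle$ with $\alpha_0=0$. This inner product has modulus at least $\frac12$. It is Lipschitz with constant $C$, by Lemma 2 and $\|w\|\le R$. So $\alpha$ is Lipschitz with constant $C$, and by (14) so is
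$$
\xi_s=\frac1\varepsilon\int_0^s(\lambda(t)-\mu_t)\,dt-\alpha_s .
$$
Multiply $\Phi-e^{i\alpha_s}\omega_s$ by $\sqrt\eta\,e^{-\frac i\varepsilon\int_0^s\lambda}$ and recall that $E_s=-\mu_s$. Then (14) gives (2). ∎

## 5. A complement

**Proposition 5.** *After decreasing $\delta_0$, we have $|\xi_s|\le C\varepsilon$, so (2) holds with $\xi$ replaced by $0$. It then also holds with $H^3$ in place of $H^2$, if $C$ is allowed to depend on $\sup_s\|V_s\|_{H^2}$.*

The argument for the phase is adapted from the second step of the proof in [BS].

*Proof.* Write $\phi=e^{-i\alpha}\Phi=\omega+z$, and $z=z_1+iz_2$ with $z_1,z_2$ real. Then $z$ is Lipschitz in $L^2$, $z(0)=0$ and $\|z\|_{H^2}\le C\varepsilon$. For almost every $s$,
$$
i\varepsilon\dot\phi=(H_s+g|\phi|^2-\mu_s-\varepsilon\dot\xi)\phi .
$$
Put $L=H_s+3g\omega^2-\mu_s$. Taking real parts and using $|\dot\xi|\le C$ gives
$$
\varepsilon\dot\xi\,\omega=\varepsilon\dot z_2+Lz_1+O_{L^2}(\varepsilon^2). \tag{15}
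$$

By Lemma 2, the operator $\tilde L=L+\gamma|\omega\rangle\langle\omega|$ differs from $A_s+\gamma|v_s\rangle\langle v_s|\ge\gamma$ by $O(|g|)$ in norm, and $\|\tilde L_s-\tilde L_t\|\le C|s-t|$. So for small $|g|$ it is invertible, and $a=\langle\omega,\tilde L^{-1}\omega\rangle=\gamma^{-1}+O(|g|)$. The real function $\chi=a^{-1}\tilde L^{-1}\omega$ is Lipschitz in $s$ with values in $L^2$, with constant $C$. It satisfies $\langle\chi,\omega\rangle=1$ and $L\chi=(a^{-1}-\gamma)\omega$.

Since $\|\phi\|=\|\omega\|$, we have $2\langle\omega,z_1\rangle=-\|z\|^2$, and therefore $\langle\chi,Lz_1\rangle=O(\varepsilon^2)$. Pairing (15) with $\chi$ gives $\dot\xi=\langle\chi,\dot z_2\rangle+O(\varepsilon)$. Integrating by parts,
$$
\xi_s=\langle\chi(s),z_2(s)\rangle-\int_0^s\langle\dot\chi,z_2\rangle\,dt+O(\varepsilon)=O(\varepsilon).
$$

For the last assertion, (5) and (8) give
$$
-\Delta z=i\varepsilon e^{-i\alpha}w+(\lambda-\mu_s)\phi+(\mu_s-V_s)z-g(|\phi|^2\phi-\omega^3).
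$$
The right side is $O(\varepsilon)$ in $H^1$, by (14) and $\|w\|_{H^1}\le R$. Hence $\|z\|_{H^3}=O(\varepsilon)$. By (5), $\omega_s$ is bounded in $H^3$, so removing the factor $e^{-i\xi_s}$ also costs $O(\varepsilon)$ in that norm. ∎
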